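\documentclass[12pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\vl}{\underline{v}}
\newcommand{\vh}{\bar{v}}
\DeclareMathOperator{\cov}{Cov}

\title{A Cap Is Exactly Optimal with Many Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
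\maketitle

\begin{abstract}
A principal must approve or reject each of $K$ projects. A biased agent privately observes their i.i.d.\ values, and transfers are unavailable. Quotas are known to be asymptotically efficient and max-min optimal in such problems. We show that they are also exactly Bayesian optimal. If the ratio of the principal's payoff to the agent's satisfies a monotonicity condition, then for every smooth prior and every sufficiently large $K$, a cap on the number of approvals is optimal among all stochastic mechanisms. The condition holds under constant bias and is necessary up to boundary cases. Without it, a cap loses only an exponentially small amount. For uniform, exponential, and several other distributions, a cap is optimal under constant bias for every $K$. We apply the results to the allocation of funding among divisions.
\end{abstract}

\section{Introduction}

Organizations often depend on advisers who say yes too readily. A manager wants more of his projects funded than headquarters does, and an instructor wants to award more top grades than the university does. When money cannot correct the bias, the usual remedy is a \emph{cap}: the adviser may approve any cases he likes, up to a fixed number. A cap makes him reveal which cases are best. It also throws away what he knows about how many cases are good.

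The theory of linked decisions gives two kinds of support for this remedy. The loss per decision under a quota vanishes as the number of decisions grows \citep{JS}, and quotas are optimal under worst-case criteria \citep{FrankelAligned,BK}. Neither result identifies the best mechanism for a principal who knows the prior and the bias and faces finitely many decisions. That is a screening problem with $K$-dimensional types. For approve-or-reject decisions, the simplest setting in which quotas are used, it has to our knowledge remained open.

There is good reason to expect a complicated answer. Even without money, the principal can observe which lotteries the agent prefers. For example, she can offer more approvals in expectation to an agent who gives up some control over which projects are approved. His response reveals how dispersed his values are, and dispersion is informative about their level. With many projects, the ratios between values reveal their level almost perfectly. A cap ignores all of this information.

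We show that ignoring it is optimal. To illustrate, let the agent's value for each project be uniform on $[0,1]$, let the principal's payoff be that value minus $1/2$, and let $K$ be even. Treating the projects separately gives the principal zero, and full information gives her $K/8$. A cap of $K/2$ gives her $K^2/(8(K+1))$. Our results imply that no mechanism recovers any part of the remaining gap.

Our first result covers every prior with a positive Lipschitz density on a compact interval. Suppose the agent receives $v$ from an approved project and the principal receives $w(v)$. If the ratio $w(v)/v$ satisfies a monotonicity condition, then a cap is exactly optimal for all sufficiently large $K$. Unless two caps tie, it is the only optimal mechanism. No hazard-rate or log-concavity assumption is needed, and the agent may dislike some projects.

Our second set of results shows what each hypothesis does. If the ratio condition fails strictly, then under some prior every cap is suboptimal for all large $K$. The condition therefore characterizes, up to boundary cases, the payoffs for which the first result holds. Even when it fails, the best cap is within an exponentially small amount of the optimum. Nor can the requirement of many projects be dropped for general priors.

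Our third result removes that requirement for a standard class of priors. Under constant bias, a cap is optimal for every $K$ when values are nonnegative and follow a log-concave Kumaraswamy or Weibull distribution. This class includes the uniform and exponential distributions.

We also determine when money burning improves on a cap, and we apply the results to a headquarters that divides a fixed number of grants among divisions. Fixing each division's allotment in advance is optimal among all Bayesian incentive compatible mechanisms.

\section{Related Literature}

\citet{JS} show that quotas asymptotically implement any ex ante efficient rule in linked decision problems. \citet{BK} bound the decision error of quotas with finitely many decisions and finitely many types, and show that no mechanism improves their worst-case ex post guarantee. \citet{FrankelAligned} shows that rankings, quotas, and budgets are max-min optimal when the agent's preferences are unknown. \citet{CH} show that rankings can be credible without commitment. We evaluate mechanisms by expected payoff under a known prior and known preferences.

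The closest Bayesian results concern continuous actions. \citet{FrankelMultiple} shows that delegating a half-space is optimal with quadratic losses, constant bias, and i.i.d.\ normal states. \citet{Kleiner} gives necessary and sufficient conditions for optimality when the agent's payoff is strictly concave in an unconstrained action, and characterizes when a single budget is optimal. There, risk acts like money burning, and the feasible indirect utilities are the convex functions below the full-discretion payoff. With binary decisions, payoffs are linear in probabilities and probabilities are bounded, so that characterization does not apply. \citet{KM} study two decisions that depend on one state. \citet{FrankelDiscounted} and \citet{Malenko} derive optimal dynamic quotas and budgets for agents whose payoffs do not depend on the state.

A second literature asks whether relative preferences can be used to screen absolute values. \citet{CDK} study the choice of one project under our constant-bias payoffs, and \citet{Miralles} studies the allocation of two goods. \citet{Tokarski} characterizes when it is optimal to offer each agent only one kind of good. \citet{NO} show that, with unit demand, money burning, and i.i.d.\ values whose CDF is log-concave, it suffices to screen on the highest value. The last two papers also construct examples in which a larger mixed allocation profitably attracts agents with similar values. We use that device in Theorem~\ref{thm:scope}. In our problem any subset of projects can be approved, and the marginal project is typically far from the agent's favorite.

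Our proof integrates the envelope formula along paths in the type space, as in \citet{Armstrong}. Paths that hold conditional quantiles fixed are used by \citet{HH} and by \citet{NO}, who couple the lower order statistics to the maximum. We use the same coupling on both sides of an arbitrary order statistic. The additional steps are a choice of weights that makes the marginal project worthless at every type, and bounds on those weights that remain valid at extremely unlikely types.

\section{Linked Approval Decisions}

\subsection{Model}\label{sec:model}

There are $K$ projects. The agent (he) privately observes their values $\bv=(v_1,\dots,v_K)$, which are i.i.d.\ on an interval $V=[\vl,\vh]$ with distribution function $F$ and density $f$. If project $k$ is approved, he receives $v_k$ and the principal (she) receives $w(v_k)$. A rejected project yields zero to both, and payoffs add across projects. Let $v_0\coloneqq\max\{\vl,0\}$.

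We assume that $w$ is continuously differentiable and that there is a threshold $c\in(v_0,\vh)$ with
\[
w(v)<0\ \text{ for }v<c,\qquad w(v)>0\ \text{ for }v>c,\qquad w'(c)>0 .
\]
Thus the agent wants to approve values above $0$, and the principal wants to approve values above $c$.\footnote{If the agent is too reluctant to approve, exchange the names of the two actions. Caps then become floors.} The leading case is \emph{constant bias}, $w(v)=v-c$. We call the prior \emph{smooth} if $V$ is compact and $f$ is Lipschitz and strictly positive on $V$.

The principal commits to a mechanism. By the revelation principle, we may take this to be a Borel map $\bx:V^K\to[0,1]^K$ of approval probabilities that satisfies
\begin{equation}\label{eq:IC}
\bv\cdot\bx(\bv)\ge\bv\cdot\bx(\bv')\qquad\text{for all }\bv,\bv'\in V^K .
\end{equation}
A mechanism is \emph{optimal} if it maximizes
\[
\Pi(\bx)\coloneqq\E\Bigl[\sum_{k=1}^K w(v_k)x_k(\bv)\Bigr]
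\]
subject to \eqref{eq:IC}. We denote the supremum by $\Pi^*_K$.

\begin{remark}
The model also covers an agent who observes i.i.d.\ pairs $(v_k,y_k)$, where $y_k$ is the principal's integrable payoff. In any mechanism, his indirect utility is a convex function of $\bv$ alone, and his approval probabilities equal its gradient almost surely. Hence only $w(v)=\E[y_k\mid v_k=v]$ matters.
\end{remark}

\subsection{Caps}

Under \emph{cap $j$}, the agent approves at most $j$ projects of his choice. The resulting mechanism $\bx^j$ approves a project if and only if its value is positive and among the $j$ highest. Let $T_i$ be the $i$-th highest value. Then
\[
\Pi(\bx^j)=\sum_{i=1}^j\omega_i,\qquad\text{where }\omega_i\coloneqq\E\bigl[w(T_i)\one\{T_i>0\}\bigr].
\]
Let $j_K$ be the number of indices $i$ with $\omega_i>0$. These indices come first, so $j_K$ is a best cap, and $j_K/K\to1-F(c)$ under a smooth prior (Lemma~\ref{lem:bestcap} in the Appendix).

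\subsection{Exact Optimality with Many Projects}

For $v\ne0$, let $\rho(v)\coloneqq w(v)/v$. This is the principal's payoff per unit of utility that a project delivers to the agent.

\begin{definition}[Ratio Condition]
Payoffs satisfy the \emph{ratio condition} if $\rho'(v)>0$ for every positive $v\in V$, and $\rho(v)>\rho(\vh)$ for every negative $v\in V$.
\end{definition}

The first part says that the principal prefers to deliver a given amount of utility through better projects. The second part is vacuous when values are nonnegative. It says that she cannot gain from a package of good and bad projects that leaves the agent indifferent. Constant bias satisfies both parts, since $\rho(v)=1-c/v$. When $\vl=0$, so does every convex $w$.

\begin{theorem}[Exact Optimality of a Cap]\label{thm:main}
Suppose that the prior is smooth and the ratio condition holds. There exists $K_0$ such that, for every $K\ge K_0$, cap $j_K$ is optimal among all mechanisms. If in addition $\omega_{j_K+1}\ne0$, then every optimal mechanism coincides with cap $j_K$ almost everywhere.
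\end{theorem}

To see the idea, suppose that values are positive and regard the project with value $T=T_i$ as marginal. Conditional on $T=t$, the other values are independent draws from $F$ truncated above or below $t$. Fixing their conditional quantiles and varying $t$ decomposes the type space into paths. Along each path, the envelope formula restricts how approval probabilities can change. We add a weighted sum of these restrictions to the principal's objective, with weights chosen so that the marginal project has coefficient zero at every type.

The coefficient on any other project then takes the form
\begin{equation}\label{eq:heuristic}
v_k\bigl(\rho(v_k)-\rho(T)\bigr)+\text{correction}.
\end{equation}
The first term is the principal's gain from substituting project $k$ for the marginal project at the rate that keeps the agent indifferent. Under the ratio condition, it has the sign of $v_k-T$. The correction reflects what his willingness to substitute reveals about $T$. It is at most a multiple of $|v_k-T|$, and the multiple tends to zero as $K$ grows, uniformly for $T$ bounded away from zero. A separate estimate handles $T$ near or below zero. For large $K$, therefore, every coefficient has the sign that the cap requires, and the cap maximizes the transformed objective type by type.

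\subsection{Scope of the Result}

Neither the ratio condition nor the requirement of many projects can be removed.

\begin{theorem}[When Caps Are Suboptimal]\label{thm:scope}\leavevmode
\begin{enumerate}[(i)]
\item Fix a compact $V$ and $w$. Suppose that $\rho'(s)<0$ for some positive $s\in V$, or that $\rho(s)<\rho(\vh)$ for some negative $s\in V$. Then there is a smooth prior under which no cap is optimal for any sufficiently large $K$.
\item Fix $w(v)=v-c$ with $c>0$. For every $K\ge2$, there is a smooth prior on some interval $[0,\vh]$ under which no cap is optimal.
\end{enumerate}
\end{theorem}

Each improvement adds one option to the best cap. The option either approves projects at random, with slightly more approvals in expectation, or approves all projects. When $K$ is large, only very unusual types choose it. The next result shows that no other modification can achieve much more.

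\begin{theorem}[Exponentially Small Loss]\label{thm:exp}
Suppose that the prior is smooth. Whether or not the ratio condition holds, there exists $\gamma>0$ such that $\Pi_K^*-\Pi(\bx^{j_K})\le e^{-\gamma K}$ for all sufficiently large $K$.
\end{theorem}

This bound concerns the total payoff from all $K$ projects. By comparison, the total gap to full information in the introductory example tends to $1/8$.

\subsection{Any Number of Projects}\label{sec:allK}

In this subsection, the support may be unbounded and the density may vanish at its endpoints.

\begin{definition}[Kumaraswamy--Weibull Class]
A prior is in the \emph{KW class} if it is the distribution of $\vl+aY$, where $\vl\ge0$, $a>0$, and, for some $\beta,b\ge1$,
\[
\Pr(Y>y)=(1-y^\beta)^b\ \text{ on }[0,1]\qquad\text{or}\qquad\Pr(Y>y)=e^{-y^\beta}\ \text{ on }[0,\infty).
\]
\end{definition}

The class contains the uniform distributions on nonnegative intervals, the exponential and Rayleigh distributions, and the power distributions $F(v)=v^\beta$ with $\beta\ge1$.

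\begin{theorem}[Optimality for Every $K$]\label{thm:allK}
Suppose that the prior is in the KW class and $w(v)=v-c$. For every $K\ge1$ and every $c>0$, the cap equal to the number of indices $i$ with $\E[T_i]>c$ is optimal among all mechanisms.
\end{theorem}

For uniform values on $[0,1]$ and $c\in(0,1)$, this cap is $\lceil(K+1)(1-c)\rceil-1$. The proof uses the same transformed objective as Theorem~\ref{thm:main}, but bounds the correction in \eqref{eq:heuristic} through the shape of the prior.

\subsection{Money Burning}\label{sec:burning}

A principal without transfers may still be able to impose wasteful requirements, such as paperwork \citep{AB}. A \emph{mechanism with burning} specifies $\bx(\bv)$ and an amount $p(\bv)\ge0$. The agent receives $\bv\cdot\bx-p$ and must prefer truthful reporting. The principal receives $\Pi(\bx)-\kappa\E[p]$, where $\kappa\ge0$ is her cost per unit burned.

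\begin{proposition}\label{prop:burn}
Under the assumptions of Theorem~\ref{thm:main}, the following hold for all sufficiently large $K$. If $\kappa>\rho(\vh)$, cap $j_K$ is optimal among mechanisms with burning. If $\kappa<\rho(\vh)$, it is not. Under the assumptions of Theorem~\ref{thm:allK}, the cap is optimal among mechanisms with burning for every $K$ whenever $\kappa\ge1$.
\end{proposition}

Under constant bias, $\rho(\vh)<1$. A principal who fully counts the agent's wasted effort therefore has no use for burning in these environments.

\section{Application: Allocating Grants among Divisions}\label{sec:application}

Headquarters has $J$ identical grants and $n$ divisions. Division $a$ privately observes the values of its $K$ projects, which are nonnegative and i.i.d.\ with distribution $F_a$. Divisions are independent, and $1\le J<nK$. Each division maximizes the total value of its own funded projects. Headquarters maximizes the total value of all funded projects and may use any Bayesian incentive compatible mechanism without transfers.

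A natural plan is to compare the divisions' reports and shift grants toward those with stronger portfolios. The alternative is to fix allotments in advance. Let $\mu_{a,i}$ be the expected $i$-th highest value in division $a$. Select the $J$ largest of the numbers $\mu_{a,i}$, and let $j_a$ be the number selected from division $a$. The \emph{fixed-allotment mechanism} lets division $a$ fund any $j_a$ of its projects.

\begin{corollary}\label{cor:div}
The fixed-allotment mechanism is optimal in each of the following cases.
\begin{enumerate}[(i)]
\item Every $F_a$ is in the KW class.
\item The priors $F_1,\dots,F_n$ are fixed and smooth on a common interval, $J/K$ converges to a limit in $(0,n)$, and $K$ is sufficiently large.
\end{enumerate}
It remains optimal if the limit of $J$ grants must hold only in expectation.
\end{corollary}

Headquarters thus uses private information to choose within divisions and uses only the priors to choose across them. The optimal mechanism has dominant strategies and requires no communication between divisions.

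\section{Concluding Remarks}

For independent and identically distributed approval decisions, a cap is more than a good approximation. Under the ratio condition, it is the solution to the Bayesian problem once there are enough decisions, and for familiar priors it is the solution at every size. A principal who knows both the distribution and the bias needs that knowledge only to choose one integer.

The analysis has limits. The number $K_0$ in Theorem~\ref{thm:main} depends on the prior, as Theorem~\ref{thm:scope} shows it must. We assume that the agent sees all projects at once and that each decision has two outcomes. With three or more outcomes, the principal can let the agent trade one category against another, and we make no claim that quotas remain optimal.

\begin{thebibliography}{99}\small

\bibitem[Amador and Bagwell(2013)]{AB}
Amador, M. and K. Bagwell (2013): ``The Theory of Optimal Delegation with an Application to Tariff Caps,'' \emph{Econometrica}, 81, 1541--1599.

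\bibitem[Armstrong(1996)]{Armstrong}
Armstrong, M. (1996): ``Multiproduct Nonlinear Pricing,'' \emph{Econometrica}, 64, 51--75.

\bibitem[Bagnoli and Bergstrom(2005)]{BB}
Bagnoli, M. and T. Bergstrom (2005): ``Log-Concave Probability and Its Applications,'' \emph{Economic Theory}, 26, 445--469.

\bibitem[Ball and Kattwinkel(2023)]{BK}
Ball, I. and D. Kattwinkel (2023): ``Quota Mechanisms: Finite-Sample Optimality and Robustness,'' arXiv:2309.07363.

\bibitem[Chakraborty and Harbaugh(2007)]{CH}
Chakraborty, A. and R. Harbaugh (2007): ``Comparative Cheap Talk,'' \emph{Journal of Economic Theory}, 132, 70--94.

\bibitem[Che et~al.(2013)]{CDK}
Che, Y.-K., W. Dessein, and N. Kartik (2013): ``Pandering to Persuade,'' \emph{American Economic Review}, 103, 47--79.

\bibitem[Frankel(2014)]{FrankelAligned}
Frankel, A. (2014): ``Aligned Delegation,'' \emph{American Economic Review}, 104, 66--83.

\bibitem[Frankel(2016a)]{FrankelMultiple}
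Frankel, A. (2016a): ``Delegating Multiple Decisions,'' \emph{American Economic Journal: Microeconomics}, 8(4), 16--53.

\bibitem[Frankel(2016b)]{FrankelDiscounted}
Frankel, A. (2016b): ``Discounted Quotas,'' \emph{Journal of Economic Theory}, 166, 396--444.

\bibitem[Haghpanah and Hartline(2015)]{HH}
Haghpanah, N. and J. Hartline (2015): ``Reverse Mechanism Design,'' in \emph{Proceedings of the 16th ACM Conference on Economics and Computation}.

\bibitem[Jackson and Sonnenschein(2007)]{JS}
Jackson, M. O. and H. F. Sonnenschein (2007): ``Overcoming Incentive Constraints by Linking Decisions,'' \emph{Econometrica}, 75, 241--257.

\bibitem[Kleiner(2026)]{Kleiner}
Kleiner, A. (2026): ``Optimal Delegation in a Multidimensional World,'' arXiv:2208.11835, version of September 2026.

\bibitem[Koessler and Martimort(2012)]{KM}
Koessler, F. and D. Martimort (2012): ``Optimal Delegation with Multi-dimensional Decisions,'' \emph{Journal of Economic Theory}, 147, 1850--1881.

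\bibitem[Malenko(2019)]{Malenko}
Malenko, A. (2019): ``Optimal Dynamic Capital Budgeting,'' \emph{Review of Economic Studies}, 86, 1747--1778.

\bibitem[Miralles(2012)]{Miralles}
Miralles, A. (2012): ``Cardinal Bayesian Allocation Mechanisms without Transfers,'' \emph{Journal of Economic Theory}, 147, 179--206.

\bibitem[Noda and Okada(2024)]{NO}
Noda, S. and G. Okada (2024): ``No Screening is More Efficient with Multiple Objects,'' arXiv:2408.10077, revised version.

\bibitem[Tokarski(2026)]{Tokarski}
Tokarski, F. (2026): ``Targeting Without Transfers,'' arXiv:2602.00487.

\end{thebibliography}

\pagebreak
\appendix
\part*{Appendix}

\section{Exact Optimality and Its Scope}

Throughout this section, the prior is smooth. We first locate the best cap. We then rewrite the principal's objective in terms of virtual payoffs and determine their signs. Theorems~\ref{thm:main} and \ref{thm:exp} follow from these steps. The last subsection proves Theorem~\ref{thm:scope}.

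\subsection{The Best Cap}

The density of $T_i$ is
\[
h_i=K\binom{K-1}{i-1}F^{K-i}(1-F)^{i-1}f .
\]
If $i/K\to1-F(y)$ for some $y\in(\vl,\vh)$, then for every $\varepsilon>0$ the probability $\Pr(|T_i-y|>\varepsilon)$ decays exponentially in $K$. This follows from Hoeffding's inequality, applied to the numbers of values above $y-\varepsilon$ and above $y+\varepsilon$.

\begin{lemma}\label{lem:bestcap}
If $i<K$ and $\omega_i\le0$, then $\omega_{i+1}<0$. Moreover, $j_K/K\to1-F(c)$.
\end{lemma}

\begin{proof}
The ratio $r=h_{i+1}/h_i$ is a positive multiple of $(1-F)/F$, so it is strictly decreasing. Hence
\[
\omega_{i+1}-r(c)\omega_i=\int_{v_0}^{\vh}w(t)\bigl(r(t)-r(c)\bigr)h_i(t)\,dt<0,
\]
which gives the first claim. If $i/K\to1-F(y)$ with $y\in(v_0,\vh)$, then $\omega_i\to w(y)$. Taking $y$ just above and just below $c$ gives the second claim.
\end{proof}

\subsection{Coupling and Virtual Payoffs}\label{app:virtual}

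Fix a rank $i$, and write $T=T_i$ and $h=h_i$. Center the principal's payoff by setting
\[
e_i\coloneqq\E[w(T)\mid T>v_0],\qquad\hat w\coloneqq w-e_i .
\]
Note that $e_i$ has the sign of $\omega_i$. For $t\in(v_0,\vh)$, define
\begin{equation}\label{eq:M}
M(t)\coloneqq\frac1t\int_t^{\vh}\hat w(s)h(s)\,ds=-\frac1t\int_{v_0}^t\hat w(s)h(s)\,ds
\end{equation}
and
\begin{equation}\label{eq:alpha}
\ell(t)\coloneqq\frac{M(t)}{h(t)},\qquad\alpha(t)\coloneqq\frac{M'(t)}{h(t)}=-\frac{\hat w(t)+\ell(t)}{t}.
\end{equation}
Let $m^+\coloneqq(1-F)/f$ and $m^-\coloneqq F/f$. For $t\in(\vl,\vh)$, put
\[
\sigma(v,t)\coloneqq
\begin{cases}
m^+(v)/m^+(t)&\text{if }v\ge t,\\
m^-(v)/m^-(t)&\text{if }v\le t.
\end{cases}
\]
When $\vl\le0$, put $\ell_0\coloneqq-\hat w(0)$. Let $N$ be the number of positive coordinates of $\bv$. We define weights $A(\bv)$ and $\lambda_k(\bv)$ by
\begin{align*}
A&\coloneqq\alpha(T),&\lambda_k&\coloneqq\ell(T)\sigma(v_k,T)&&\text{if }T>v_0,\\
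A&\coloneqq\ell_0\Bigl(\frac{K-N}{m^-(0)}-\frac{N}{m^+(0)}\Bigr),&\lambda_k&\coloneqq\ell_0\,\sigma(v_k,0)&&\text{if }T<0 .
\end{align*}
These cases cover almost every type, and the second arises only if $\vl<0$. The \emph{virtual payoff} of project $k$ is
\[
\varphi_k(\bv)\coloneqq\hat w(v_k)+A(\bv)v_k+\lambda_k(\bv).
\]

We next define the paths. Choose at random a marginal project and a set of $i-1$ upper projects, and call the remaining projects lower. Draw independent uniform variables $Z_k$ on $(0,1)$. Let $\zeta$ collect these choices, which are independent of $T$. Define $\bpi(t,\zeta)$ by
\begin{equation}\label{eq:path}
\pi_k(t,\zeta)\coloneqq
\begin{cases}
F^{-1}\bigl(F(t)+Z_k(1-F(t))\bigr)&\text{if $k$ is upper},\\
t&\text{if $k$ is marginal},\\
F^{-1}\bigl(Z_kF(t)\bigr)&\text{if $k$ is lower}.
\end{cases}
\end{equation}
For $i=1$, this is the coupling of \citet{NO}. Conditional on $T=t$ and on the three groups, the upper and lower values are independent draws from the corresponding truncations of $F$. Thus $\bpi(T,\zeta)$ has the distribution of $\bv$. Differentiating \eqref{eq:path} gives
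\begin{equation}\label{eq:speed}
\frac{\partial\pi_k}{\partial t}=\sigma(\pi_k,t).
\end{equation}

We state the next lemma for mechanisms with burning. The baseline model is the case $p\equiv0$.

\begin{lemma}[Virtual payoff representation]\label{lem:virtual}
Let $(\bx,p)$ be incentive compatible, with indirect utility $u(\bv)=\bv\cdot\bx(\bv)-p(\bv)$. Let $U(t)\coloneqq\E_\zeta[u(\bpi(t,\zeta))]$. Then
\begin{equation}\label{eq:virtual}
\E\Bigl[\sum_k\hat w(v_k)x_k-\kappa p\Bigr]=\E\Bigl[\sum_k\varphi_kx_k-(A+\kappa)p\Bigr]+B,
\end{equation}
where $B=\ell_0h(0)U(0)$ if $\vl=0$ and $i=K$, and $B=0$ otherwise.
\end{lemma}

\begin{proof}
Since $u=\bv\cdot\bx-p$, it suffices to show that $\E[Au+\blam\cdot\bx]=-B$. Incentive compatibility gives
\[
u(\bv')\ge u(\bv)+\bx(\bv)\cdot(\bv'-\bv).
\]
Hence $u$ is Lipschitz. Moreover, along any continuously differentiable path, its derivative is almost everywhere the inner product of $\bx$ with the velocity of the path.

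\emph{Types with $T>v_0$.} By \eqref{eq:alpha} and \eqref{eq:speed}, for each $\zeta$ and almost every $t$,
\[
\frac{d}{dt}\bigl[M(t)u(\bpi(t,\zeta))\bigr]=h(t)\,(Au+\blam\cdot\bx)(\bpi(t,\zeta)).
\]
Integrating over $t$ and $\zeta$ gives, for $v_0<t_1<t_2<\vh$,
\begin{equation}\label{eq:parts}
\E\bigl[(Au+\blam\cdot\bx)\one\{t_1<T<t_2\}\bigr]=M(t_2)U(t_2)-M(t_1)U(t_1).
\end{equation}
The function $M$ is Lipschitz. This is clear if $v_0>0$. If $v_0=0$, it follows from $M(t)=-\int_0^1(\hat wh)(tr)\,dr$, because $\hat wh$ is Lipschitz. Also, $0\le\sigma\le\max f/\min f$. Thus $Au$ and $\blam$ are integrable, and we may let $t_1\downarrow v_0$ and $t_2\uparrow\vh$. The right side of \eqref{eq:parts} tends to $0$ if $\vl>0$, and to $-\ell_0h(0)U(0)$ if $\vl\le0$. Since $h(0)=0$ when $\vl=0$ and $i<K$, the lemma follows for $\vl\ge0$.

\emph{Types with $T<0$.} Suppose that $\vl<0$, and let $\psi(v)\coloneqq\ell_0\sigma(v,0)f(v)$. This function equals $\ell_0F(v)/m^-(0)$ for $v\le0$ and $\ell_0(1-F(v))/m^+(0)$ for $v\ge0$. It is Lipschitz, vanishes at both ends of $V$, and satisfies $\psi(0)=\ell_0f(0)$. On $\{T<0\}$ we have $A=\sum_k\psi'(v_k)/f(v_k)$, and so
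\[
Au+\blam\cdot\bx=\sum_k\frac1{f(v_k)}\frac{\partial}{\partial v_k}\bigl[\psi(v_k)u(\bv)\bigr]\quad\text{almost everywhere.}
\]
Up to a null set, $\{T<0\}=\{N\le i-1\}$. Fix $k$ and $\bv_{-k}$, and let $N_{-k}$ count the positive coordinates of $\bv_{-k}$. Integrate the $k$-th term against $f(v_k)$ over those $v_k$ for which $N\le i-1$. If $N_{-k}\le i-2$, the range is $V$ and the integral is zero. If $N_{-k}=i-1$, the range is $[\vl,0]$ and the integral is $\ell_0f(0)u(0,\bv_{-k})$. Otherwise the range is empty. Therefore
\[
\E\bigl[(Au+\blam\cdot\bx)\one\{T<0\}\bigr]=\ell_0f(0)\sum_k\E\bigl[u(0,\bv_{-k})\one\{N_{-k}=i-1\}\bigr]=\ell_0h(0)U(0),
\]
where the last step uses $h(0)=Kf(0)\Pr(N_{-k}=i-1)$. This cancels the contribution of the types with $T>0$.
\end{proof}

\subsection{Signs of the Virtual Payoffs}

For $v\ne t$, define
\[
D(v,t)\coloneqq\frac{w(v)-w(t)}{v-t},\qquad S(v,t)\coloneqq\frac{\sigma(v,t)-1}{v-t},
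\]
and set $D(t,t)=w'(t)$ and $S(t,t)=0$. The function $D$ is continuous on $V^2$ and bounded in absolute value by $L\coloneqq\max|w'|$. Let $T^+\coloneqq\max\{T,0\}$. Since $\hat w(t)+\alpha(t)t+\ell(t)=0$ and $\hat w(0)+\ell_0=0$, we can write
\begin{equation}\label{eq:Psi}
\varphi_k=(v_k-T^+)\Psi_k,\qquad
\Psi_k\coloneqq
\begin{cases}
D(v_k,T)+A+\ell(T)S(v_k,T)&\text{if }T>v_0,\\
D(v_k,0)+A+\ell_0S(v_k,0)&\text{if }T<0.
\end{cases}
\end{equation}

\begin{lemma}[Uniform bounds]\label{lem:signs}
Let $i=i(K)$ satisfy $i/K\to1-F(c)$. There exist a positive $\delta\in[v_0,c)$ and a sequence $\varepsilon_K\to0$ such that, for all large $K$, the following hold almost surely for every $k$.
\begin{enumerate}[(i)]
\item If $T>\delta$, then $|A+\rho(T)|\le\varepsilon_K$ and $|\Psi_k-D(v_k,T)+\rho(T)|\le\varepsilon_K$.
\item If $T\le\delta$, then $A>0$ and $\Psi_k>0$.
\end{enumerate}
\end{lemma}

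\begin{proof}
Below, $C$ denotes a constant that depends only on $f$ and $w$ and may change from line to line. Since $T\to c$ in probability, $e_i\to0$. If $\vl>0$, take $\delta=\vl$, so that (ii) is vacuous. Otherwise take
\[
\delta=\min\Bigl\{\frac c2,\ \frac{|w(0)|}{16L}\Bigr\},
\]
and note that $\ell_0\to|w(0)|>0$. The functions $m^+$ and $m^-$ are Lipschitz, with $m^+(t)\ge(\vh-t)/C$ and $m^-(t)\ge(t-\vl)/C$. Hence
\begin{equation}\label{eq:S}
|S(v,t)|\le\frac{C}{(t-\vl)(\vh-t)} .
\end{equation}

\emph{Step 1: $T>\delta$.} By \eqref{eq:M},
\[
tM(t)=\Pr(T>v_0)\,\cov\bigl(w(T),\one\{T>t\}\mid T>v_0\bigr).
\]
Let $L'=L/\min f$. Both $L'F+w$ and $L'F-w$ are nondecreasing, and two nondecreasing functions of $T$ have nonnegative covariance. It follows that
\[
|tM(t)|\le L'\int_t^{\vh}\bigl(F(s)-\E[F(T)\mid T>v_0]\bigr)h(s)\,ds .
\]
The conditional mean is at least $\E[F(T)]=(K+1-i)/(K+1)$. Differentiating $F^{K+1-i}(1-F)^i$ shows that
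\[
\int_t^{\vh}\Bigl(F(s)-\frac{K+1-i}{K+1}\Bigr)h(s)\,ds=\frac{F(t)(1-F(t))}{(K+1)f(t)}\,h(t).
\]
Consequently,
\begin{equation}\label{eq:stein}
|t\ell(t)|\le\frac CK(t-\vl)(\vh-t)\qquad\text{for all }t\in(v_0,\vh).
\end{equation}
For $t>\delta$, \eqref{eq:S} and \eqref{eq:stein} give $|\ell(t)|\le C/K$ and $|\ell(t)S(v,t)|\le C/K$. Since $\alpha(t)=-\rho(t)+(e_i-\ell(t))/t$, part (i) follows.

\emph{Step 2: $\vl\le0$ and $0<T\le\delta$.} We have
\[
\Bigl(\log\frac hf\Bigr)'=\frac{f\,[(K-i)-(K-1)F]}{F(1-F)} .
\]
Here $(K-i)/K\to F(c)>F(\delta)$, and $\log f$ is Lipschitz. Thus there is a constant $\chi>0$ such that, for large $K$, $(\log h)'(s)\ge\chi K/(s-\vl)$ for almost every $s\in(0,\delta]$. Fix $t\in(0,\delta]$ and put
\[
y\coloneqq\frac{\chi Kt}{t-\vl},\qquad d\coloneqq t\Bigl(1+\frac2y\Bigr)=t+\frac{2(t-\vl)}{\chi K}.
\]
Then $h(s)/h(t)\le e^{-y(t-s)/t}$ and $|\hat w(s)|\le\ell_0+Lt$ for $0<s<t$. By \eqref{eq:M} and the elementary inequality $(1-e^{-y})/y\le1/(1+y/2)$,
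\[
|\ell(t)|\le\frac{\ell_0+Lt}{1+y/2}.
\]
Using $-\hat w(t)\ge\ell_0-Lt$ in \eqref{eq:alpha}, and then using \eqref{eq:S}, we obtain
\[
\alpha(t)\ge\frac{\ell_0}{d}-2L,\qquad|\ell(t)S(v,t)|\le\frac{C}{(1+y/2)(t-\vl)}=\frac{2C}{\chi Kd}.
\]
For large $K$, uniformly in $t$, we have $d\le2\delta$ and $\ell_0-2C/(\chi K)\ge|w(0)|/2$. Both $A$ and $\Psi_k$ are then at least $|w(0)|/(4\delta)-3L\ge L>0$.

\emph{Step 3: $T<0$.} Here $N\le i-1$, so
\[
A=\frac{\ell_0f(0)\,[K(1-F(0))-N]}{F(0)(1-F(0))}
\]
tends to infinity uniformly, because $F(c)>F(0)$. The other two terms of $\Psi_k$ in \eqref{eq:Psi} are bounded. This completes part (ii).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:exp}}

Caps $i-1$ and $i$ both approve every project with $v_k>T^+$ and reject every project with $v_k<T^+$. Hence, by \eqref{eq:Psi}, both maximize $\sum_k\varphi_kx_k$ over $[0,1]^K$ at any type where all $\Psi_k$ are positive.

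\begin{lemma}\label{lem:adjacent}
Suppose that the ratio condition holds and $i/K\to1-F(c)$. For large $K$, caps $i-1$ and $i$ are both optimal for the payoff $w-e_i$. Any mechanism that is optimal for this payoff agrees with them almost surely on every project except possibly the one ranked $i$-th.
\end{lemma}

\begin{proof}
For $t\in[\delta,\vh]$,
\[
D(v,t)-\rho(t)=
\begin{cases}
\dfrac{v(\rho(v)-\rho(t))}{v-t}&\text{if }v\notin\{0,t\},\\[1ex]
t\rho'(t)&\text{if }v=t,\\
-w(0)/t&\text{if }v=0 .
\end{cases}
\]
The ratio condition makes this positive in every case. By continuity, it is bounded away from zero on the compact set $V\times[\delta,\vh]$. Lemma~\ref{lem:signs} therefore gives $\Psi_k>0$ almost surely for large $K$. Since $i<K$, Lemma~\ref{lem:virtual} applies with $B=0$. The two caps maximize the right side of \eqref{eq:virtual}, with $p\equiv0$, type by type. Finally, $\varphi_k\ne0$ almost surely for every project not ranked $i$-th, which gives the second claim.
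\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j=j_K$. By Lemma~\ref{lem:bestcap}, for large $K$ we have $1\le j\le K-2$ and $e_j>0\ge e_{j+1}$. Thus
\begin{equation}\label{eq:mix}
w=\theta(w-e_j)+(1-\theta)(w-e_{j+1}),\qquad\theta\coloneqq\frac{-e_{j+1}}{e_j-e_{j+1}}\in[0,1).
\end{equation}
Lemma~\ref{lem:adjacent}, with $i=j$ and with $i=j+1$, shows that cap $j$ is optimal for both payoffs on the right. The feasible set does not depend on the principal's payoff, so cap $j$ is optimal for $w$.

If $\omega_{j+1}\ne0$, then $\theta\in(0,1)$, and any mechanism optimal for $w$ is optimal for both payoffs. By the first, it agrees with cap $j$ at every rank other than $j$. By the second, it also agrees at rank $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Since $\rho(c)=0$, the assumptions on $w$ give $D(v,c)-\rho(c)>0$ for every $v\in V$. By compactness, there exists $\varepsilon>0$ such that $D(v,t)-\rho(t)$ is bounded below by a positive constant when $|t-c|\le\varepsilon$.

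Let $j=j_K$ and $i\in\{j,j+1\}$. For large $K$, Lemma~\ref{lem:signs} gives $\Psi_k>0$ on $\{|T-c|\le\varepsilon\}$, and $\Psi_k\ge-C$ almost surely for a constant $C$. For any mechanism $\bx$, we have $(v_k-T^+)(x_k-x_k^j)\le0$. Lemma~\ref{lem:virtual} therefore yields
\[
\E\Bigl[\sum_k(w(v_k)-e_i)(x_k-x_k^j)\Bigr]\le CK(\vh-\vl)\Pr(|T_i-c|>\varepsilon).
\]
The right side decays exponentially. Averaging the two inequalities with the weights in \eqref{eq:mix} proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scope}}

It suffices to improve on the best cap. We first give a test that is valid for any $K$.

\begin{lemma}[Blind lottery]\label{lem:blind}
Let $1\le j\le K-1$. Cap $j$ is not optimal if
\begin{equation}\label{eq:test}
\int_{v_0}^{\vh}r^{K-1}f(r)^K\Bigl[w(r)-\frac{K-1}{K}\,r\,w'(r)\Bigr]dr>0 .
\end{equation}
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, add to cap $j$ the option of having every project approved with probability $(1+\varepsilon)j/K$. Assign it to the types who strictly prefer it. The resulting mechanism satisfies \eqref{eq:IC}.

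Let $r$ be the average of the $K$ values. A type who takes the option has $r>0$, because the cap gives him a nonnegative payoff. Write $v_k=r(1+d_k)$, where $\bd$ lies in the hyperplane $H=\{\sum_kd_k=0\}$. Let $G(\bd)$ be the average of the $j$ largest coordinates of $\bd$. This function is continuous and positively homogeneous. It is positive on $H\setminus\{0\}$ because $j<K$, so $\{\bd\in H:G(\bd)<1\}$ is bounded.

The option yields $jr(1+\varepsilon)$. The cap yields at least $jr(1+G(\bd))$, with equality when all values are positive. For small $\varepsilon$, the conditions $r>0$ and $G(\bd)<\varepsilon$ force all values to be positive. Hence the option is taken exactly under these two conditions. Writing $\bd=\varepsilon\bd'$, the principal's gain at such a type is
\[
j\varepsilon\bigl[w(r)-rw'(r)G(\bd')\bigr]+o(\varepsilon),
\]
uniformly, because $w'$ is uniformly continuous.

Lebesgue measure in $\bv$ is a constant multiple of $r^{K-1}\,dr\,d\bd$. By dominated convergence, the expected gain divided by $\varepsilon^K$ converges to a positive multiple of
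\[
\int_{v_0}^{\vh}\int_{\{G<1\}}r^{K-1}f(r)^K\bigl[w(r)-rw'(r)G(\bd')\bigr]\,d\bd'\,dr .
\]
The volume of $\{G<y\}$ in $H$ is proportional to $y^{K-1}$, so the mean of $G$ on $\{G<1\}$ is $(K-1)/K$. The limit is therefore positive under \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scope}]
\emph{Part (i), positive $s$.} By continuity, we may take $s\in(v_0,\vh)$. The inequality $\rho'(s)<0$ means that $w(s)-sw'(s)>0$. Let $f(r)$ be proportional to $e^{-2|r-s|/s}$ on $V$. Then $s$ is the unique maximizer of $rf(r)$ on $[v_0,\vh]$. The probability measure on that interval with density proportional to $r^{K-1}f(r)^K$ thus converges weakly to the point mass at $s$. Hence \eqref{eq:test} holds for all large $K$. Since $1\le j_K\le K-1$ for large $K$, Lemma~\ref{lem:blind} applies.

\emph{Part (i), negative $s$.} Choose $a$ with $0<\rho(s)<a<\rho(\vh)$. The function $w(v)-av$ is positive at $s$ and at $\vh$. Choose $\eta>0$ and nondegenerate intervals $V_-\subset[\vl,0)$ and $V_+\subset(c,\vh]$ on which it is at least $\eta$. Choose $C>0$ such that it is at least $-C$ on $V$. Put $b=\eta/(4(\eta+C))$, and take $\varepsilon\in(0,1/8)$ with $2\varepsilon^b<1/4$. Take a smooth prior that gives probability $1/4$ to $V_+$ and $3/4-\varepsilon$ to $V_-$. Then $1-F(c)<3/8$, so $j_K\le K/2$ for large $K$.

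Add the option of approving all projects. Let $R$ be the set of projects rejected under cap $j_K$, so that $|R|\ge K/2$. The agent takes the option when $\sum_{k\in R}v_k>0$. Let $Q$ count the values outside $V_-\cup V_+$. When he takes the option, the principal gains
\[
\sum_{k\in R}w(v_k)\ge\sum_{k\in R}\bigl(w(v_k)-av_k\bigr)\ge\max\Bigl\{\frac{\eta K}{2}-(\eta+C)Q,\ -CK\Bigr\}.
\]
This is at least $\eta K/4$ when $Q\le bK$. With probability $4^{-K}$, all values lie in $V_+$, in which case he takes the option and $Q=0$. A union bound gives $\Pr(Q>bK)\le(2\varepsilon^b)^K$. The expected gain is therefore at least
\[
K\bigl[\eta\,4^{-K-1}-C(2\varepsilon^b)^K\bigr],
\]
which is positive for all large $K$.

\emph{Part (ii).} Let $V=[0,3Kc]$. For the uniform distribution on $[0,2c]$, we have $\E[T_1]>c>\E[T_K]$. Choose a smooth density $f_0$ on $V$ that is close to this uniform density in total variation, and choose a small $\varepsilon>0$. We can do so in such a way that both inequalities hold for $f=(1-\varepsilon)f_0+\varepsilon f_1$, for every density $f_1$ on $V$. Then $1\le j_K\le K-1$.

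The bracket in \eqref{eq:test} equals $r/K-c$. Let $f_1$ be Lipschitz and supported on an interval of length $\eta$ inside $[2Kc,3Kc]$, where the bracket is at least $c$. By Jensen's inequality, the integral of $f^K$ over this interval is at least $\varepsilon^K\eta^{1-K}$, which diverges as $\eta\to0$. The negative part of the integral in \eqref{eq:test} does not depend on $\eta$. Thus \eqref{eq:test} holds for small $\eta$.
\end{proof}

\section{Proofs of Remaining Results}

\subsection{Proof of Theorem~\ref{thm:allK}}

We prove the result for mechanisms with burning and $\kappa\ge1$, which includes the theorem.

A value in the KW class can be written as $g(\xi)$, where $g(z)=\vl+a'z^{1/\beta}$ with $a'>0$, and $\xi$ has distribution function
\[
G(z)=1-(1-\nu z)^{1/\nu},\qquad\nu\in[0,1].
\]
Here $\nu=1/b$ in the Kumaraswamy case, and $\nu=0$ stands for $G(z)=1-e^{-z}$. The density of $\xi^{1/\beta}$ is proportional to $y^{\beta-1}(1-\nu y^\beta)^{1/\nu-1}$, or to $y^{\beta-1}e^{-y^\beta}$ when $\nu=0$. Thus $f$ is log-concave. A log-concave density has a log-concave distribution function and a log-concave survival function \citep{BB}. Hence $m^+$ is nonincreasing, $m^-$ is nondecreasing, and $0\le\sigma\le1$.

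Fix a rank $i$, use the notation of Appendix~\ref{app:virtual}, and let $\mu=\E[T]$. Then $\hat w(v)=v-\mu$ and $\ell\ge0$.

\begin{lemma}\label{lem:KW}
At $t=g(z)$, we have $t\ell(t)\le\mu\,z(1-\nu z)g'(z)$. In particular, $\ell\le\mu$.
\end{lemma}

\begin{proof}
Let $\tilde h(z)=h(g(z))g'(z)$ and $\tilde\mu$ be the density and mean of $g^{-1}(T)$. Define
\[
\Delta(z)\coloneqq z(1-\nu z)\tilde h(z)-\int_{r>z}\Bigl(\frac r{\tilde\mu}-1\Bigr)\tilde h(r)\,dr .
\]
Since $G'(z)=(1-G(z))/(1-\nu z)$, the first term is a constant multiple of $zG^{K-i}(1-G)^i$. Hence $\Delta$ tends to zero at both ends of the support, and
\[
\Delta'(z)=z\tilde h(z)\Bigl[\frac1{\tilde\mu}-\nu-i+(K-i)\frac{1-G(z)}{G(z)}\Bigr].
\]
The bracket is nonincreasing, so $\Delta'$ can change sign only from positive to negative. Thus $\Delta\ge0$.

Next, $g(r)/r$ is nonincreasing. The function $g(r)/\mu-r/\tilde\mu$ can therefore change sign only from positive to negative. It has mean zero under $\tilde h$, so its integral over $\{r>z\}$ is nonpositive. Combining the two facts,
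\[
\frac{t\ell(t)h(t)}{\mu}=\int_{r>z}\Bigl(\frac{g(r)}{\mu}-1\Bigr)\tilde h(r)\,dr\le z(1-\nu z)h(t)g'(z).
\]
The last claim follows from $zg'(z)\le g(z)$.
\end{proof}

\emph{Validity of the representation.} The proof of Lemma~\ref{lem:virtual} used smoothness only to pass to the limit in \eqref{eq:parts}. We justify that step here. The weights $\lambda_k$ lie in $[0,\mu]$. We have $\alpha+1=(\mu-\ell)/t\ge0$ and $\alpha h=M'$, and $M$ has finite limits at both endpoints. Hence $|\alpha|h$ is integrable. The function $\alpha$ is bounded for large $t$. Since $m^+$ is nonincreasing, so is the mean residual life, and thus $\E[|u|\mid T=t]\le C(1+t)$ for some constant $C$. It follows that $Au$ is integrable. Finally, $|M(t)U(t)|\le C(1+1/t)\int_t^{\vh}|\hat w|h$ tends to zero as $t\uparrow\vh$, and the limit at the lower endpoint is as before. Therefore \eqref{eq:virtual} holds.

\emph{Signs.} Along a path, let $\vartheta(t)=\pi_k(t,\zeta)/t$. By \eqref{eq:alpha} and \eqref{eq:speed},
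\[
\varphi_k=\mu(\vartheta-1)+\ell(\sigma-\vartheta)=\mu(\vartheta-1)+t\ell\,\vartheta' .
\]
This is zero for the marginal project. For a lower project, $\vartheta<1$ and $\sigma\le1$, so
\[
\varphi_k\le(1-\vartheta)(\ell-\mu)\le0 .
\]
For an upper project, write $t=g(z)$ and $\pi_k=g(Rz)$. Equation \eqref{eq:path} gives $R-1=G^{-1}(Z_k)(1-\nu z)/z$. Thus $R$ decreases along the path, and
\[
\frac{d}{dz}\log(R-1)=-\frac1{z(1-\nu z)} .
\]
Moreover,
\[
\vartheta-1=\frac{t-\vl}{t}\cdot\frac{R^{1/\beta}-1}{R-1}\cdot(R-1).
\]
The first factor is nondecreasing in $t$. So is the second, by concavity of $R^{1/\beta}$. Hence
\[
\frac{\vartheta'}{\vartheta-1}\ge-\frac1{z(1-\nu z)g'(z)},
\]
and Lemma~\ref{lem:KW} gives $\varphi_k\ge0$.

\emph{Conclusion.} Since $A+\kappa\ge0$, caps $i-1$ and $i$ with $p\equiv0$ maximize the expectation on the right side of \eqref{eq:virtual}. If $\vl=0$ and $i=K$, they also maximize $B=\mu h(0)U(0)$. Indeed, type $\bpi(0,\zeta)$ has $K-1$ positive values, and both caps approve all of them. Thus caps $i-1$ and $i$ are optimal for the payoff $v-\E[T_i]$.

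If $\E[T_{j+1}]\le c\le\E[T_j]$, then $v-c$ is a convex combination of $v-\E[T_j]$ and $v-\E[T_{j+1}]$, so cap $j$ is optimal. If $c\ge\E[T_1]$, the objective is the one for $v-\E[T_1]$ minus a nonnegative multiple of the expected number of approvals. Cap $0$ maximizes both terms. If $c\le\E[T_K]$, the same argument applies to cap $K$. \qed

\subsection{Proof of Proposition~\ref{prop:burn}}

The claim for the KW class was just proved. Now impose the assumptions of Theorem~\ref{thm:main}, and let $j=j_K$.

Suppose that $\kappa>\rho(\vh)$, and let $i\in\{j,j+1\}$. Since $\rho(t)\le\rho(\vh)$ for positive $t$, Lemma~\ref{lem:signs} gives $A+\kappa>0$ for large $K$. The proof of Lemma~\ref{lem:adjacent} gives $\Psi_k>0$. Thus cap $j$ with $p\equiv0$ maximizes the right side of \eqref{eq:virtual} for both ranks. Averaging as in \eqref{eq:mix} proves optimality.

Suppose that $\kappa<\rho(\vh)$. Choose $q\in(v_0,\vh)$ such that $w(v)>\kappa q$ on $[q,\vh]$. Let the agent obtain one approval beyond the cap by burning $q$. For large $K$ we have $j<K$, and he does so when $T_{j+1}>q$. This event has positive probability, and on it the principal gains $w(T_{j+1})-\kappa q>0$. \qed

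\subsection{Proof of Corollary~\ref{cor:div}}

Let $c_K>0$ be the $J$-th largest of the numbers $\mu_{a,i}$. Then $\mu_{a,j_a+1}\le c_K\le\mu_{a,j_a}$ whenever these terms are defined. We claim that cap $j_a$ is optimal in the single-agent problem with prior $F_a$ and payoff $v-c_K$.

In case (i), $j_a$ is a best cap, so the claim follows from Theorem~\ref{thm:allK}. In case (ii), let $c$ be the unique solution of $\sum_a(1-F_a(c))=\lim J/K$. It lies in the interior of the common support. For every interior $y$, the fraction of indices $i$ with $\mu_{a,i}>y$ tends to $1-F_a(y)$. Hence $c_K\to c$ and $j_a/K\to1-F_a(c)$. Apply Lemma~\ref{lem:adjacent} with $w(v)=v-c$, for which $w(v)-e_i=v-\mu_{a,i}$. For large $K$, cap $j_a$ is optimal for both $v-\mu_{a,j_a}$ and $v-\mu_{a,j_a+1}$, and therefore for $v-c_K$.

Now take any Bayesian incentive compatible mechanism that awards at most $J$ grants in expectation. Because divisions are independent, the interim funding probabilities $\bx^a$ of division $a$ satisfy \eqref{eq:IC}. By the claim,
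\begin{align*}
\sum_a\E[\bv^a\cdot\bx^a]
&\le c_KJ+\sum_a\E\Bigl[\sum_k(v_k^a-c_K)x_k^a\Bigr]\\
&\le c_KJ+\sum_a\sum_{i\le j_a}(\mu_{a,i}-c_K)=\sum_a\sum_{i\le j_a}\mu_{a,i}.
\end{align*}
The fixed-allotment mechanism attains this bound. \qed

\end{document}
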